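\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Corr}{\mathsf{Corr}_{\le D}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\hist}{\mathfrak h}
\newcommand{\F}{\mathrm F}

\title{Recovery Barriers from Relabeling:\\ Many Communities, Many Frequencies and Many Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove unconditional lower bounds for weak recovery in four models for which Li \cite{Li26} obtained conditional bounds in restricted ranges of parameters.

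Our main result concerns the sparse stochastic block model with $n$ vertices, $q$ communities, average degree $d$ and signal strength $\lambda$. For every $s\in[1,2]$ with $d\lambda^s<1$, polynomials of degree $cn/q^s$ fail. For every $s>1$ with $d\lambda^s>1$, and for $q=n^{\chi}$ with $0<\chi<1$, an algorithm succeeds in time $n^{O(\lceil n/q^s\rceil)}$. The two exponents match throughout the region $d\lambda^2<1<d\lambda$. In particular, for $\chi>1/2$ the transition from low-degree hardness to polynomial-time recovery occurs exactly at $d\lambda^{1/\chi}=1$.

For angular synchronization with any number $L=o(n)$ of frequencies, degree $cn/L$ fails below the spectral threshold, which matches an algorithm up to logarithms. For the multi-layer block model we reach the generalized Kesten--Stigum threshold with polynomially many communities and layers. These three lower bounds come from one expansion, which relabels one vertex at a time. For synchronization over $\mathsf O(d)$ we show that, for every $d$, no estimator at all succeeds below the spectral threshold.
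\end{abstract}

\tableofcontents

\section{Introduction}

In many inference problems, each of $n$ objects carries a hidden label and we see a noisy comparison of every pair. We study how much computation is needed to estimate the labels in four such problems, defined precisely in Section~\ref{sec:results}.
\begin{itemize}
\item \textbf{Stochastic block model.} The labels are $q$ communities. We see a graph whose edges are more likely within a community.
\item \textbf{Multi-frequency angular synchronization.} The labels are angles. We see the first $L$ harmonics of each difference of angles, in Gaussian noise.
\item \textbf{Orthogonal group synchronization.} The labels are orthogonal matrices $O_i$. We see each $O_i^\top O_j$ in Gaussian noise.
\item \textbf{Multi-layer stochastic block model.} We see $L$ block models whose labelings are noisy copies of one labeling.
\end{itemize}
The parameters are known and may depend on $n$. When the number of communities or frequencies grows, the presence of a signal can be detected long before the labels can be estimated. Hardness of recovery therefore cannot be read off from hardness of detection.

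Li \cite{Li26} addressed this difficulty by reducing recovery to a test with very unequal error probabilities, building on \cite{DHSS25}. The resulting running-time bounds assume the low-degree heuristic for an auxiliary testing problem. They cover $q\le n^{1/8-\Omega(1)}$ in the first model and size parameters $n^{o(1)}$ in the other three. That paper also treats planted submatrix and planted dense subgraph. We leave those two aside, since Sohn and Wein \cite{SW25} have sharp unconditional bounds for them.

We work directly with the low-degree correlation of Schramm and Wein \cite{SW22}. For an observation $Y$ and a target $\phi=\phi(x_1,x_2)$ that depends on the labels of two vertices, let
\[
\Corr=\sup_{\deg f\le D}\frac{\E[\phi f(Y)]}{\sqrt{\E[\phi^2]\,\E[f(Y)^2]}}\,.
\]
The least mean squared error of a degree-$D$ estimator of $\phi$ is $(1-\Corr^2)\E[\phi^2]$. We say that degree $D$ \emph{fails} if $\Corr=o(1)$. For algorithms we use the success criterion of \cite{Li26}.

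\begin{defn}\label{def:weak}
An estimator $\mathcal X=\mathcal X(Y)$ of a signal matrix $\Theta$ achieves \emph{weak recovery} if
\[
\E\left[\frac{\langle\mathcal X,\Theta\rangle}{\|\mathcal X\|_\F\|\Theta\|_\F}\right]\ge c
\]
for a constant $c>0$ and all large $n$. The ratio is read as $0$ when $\mathcal X=0$.
\end{defn}

\subsection{Our contributions}

\subsubsection{Example: stochastic block model}

Let $d$ be the average degree and $\lambda$ the signal strength, so that the Kesten--Stigum (KS) threshold is $d\lambda^2=1$.

\begin{thm}[Special case of Theorems~\ref{thm:sbm} and~\ref{thm:sbm-alg}]\label{thm:intro}
Fix $d,\lambda$ with $d\lambda^2<1<d\lambda$, and put
\[
s_*=\frac{\log d}{\log(1/\lambda)}\in(1,2)\,.
\]
Let $q=n^{\chi+o(1)}$ with $0<\chi<1$.
\begin{enumerate}
\item[(1)] Suppose $\chi s_*<1$, and fix $\epsilon>0$. Then $\Corr^2=O(q/n)$ for $D\le n^{1-\chi s_*-\epsilon}$, and weak recovery can be achieved in time $\exp(n^{1-\chi s_*+\epsilon})$.
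\item[(2)] Suppose $\chi s_*>1$. Then weak recovery can be achieved in polynomial time.
\end{enumerate}
\end{thm}

The conditional bound of \cite{Li26} has exponent $1-6\chi$ and requires $\chi<1/8$. Its extension to $\chi<1/2$ is left open there. Theorem~\ref{thm:intro} covers every $\chi$, and its exponent $1-\chi s_*$ is attained by an algorithm.

\subsubsection{Other models}

For angular synchronization below the spectral threshold, degree $cn/L$ fails for every $L=o(n)$, while time $\exp(O(n\log^2L/L))$ suffices for large $L$ (Theorem~\ref{thm:ang}). For orthogonal synchronization below the spectral threshold, recovery is statistically impossible in every dimension (Theorem~\ref{thm:orth}). For the multi-layer model below the generalized KS threshold, degree $cn/(q^2L^3)$ fails. The factor $L^3$ disappears when the correlation between layers is bounded away from zero (Theorem~\ref{thm:multi}).

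\subsection{Proof techniques}

Given the labels, $\E[f^2]$ is a weighted sum of squares of the derivatives of $f$ at the conditional mean of $Y$. We express $\E[\phi f]$ through the same derivatives and apply Cauchy--Schwarz. This is the duality method of \cite{SW25}.

To find the expression, we give vertex $1$ a new label and expand $f$ around the new conditional mean. The constant term vanishes because $\phi$ is centered. Every other term differentiates along some edges at vertex $1$. We relabel the far ends of those edges in turn, and continue. A term survives only if the explored graph has no leaves apart from the vertices $1$ and $2$. Such a graph with $r$ surplus edges consists of fewer than $3r$ paths. The paths produce the sharp threshold, and all other losses are bounded by $C^r$.

The law of the new labels is ours to choose. In the block model, a Markov chain along the explored tree gives a graph $H$ the weight $(d\lambda^2)^{|H|}(q^2/n)^r$. Putting all its vertices in one community gives the weight $q(d\lambda)^{|H|}(q/n)^r$. We do not know in advance which is smaller, because the choice of labels affects which graph is explored. Section~\ref{sec:sbm-lower} gives a rule that always achieves the smaller weight and relabels each vertex at most twice. Geometric means of the two weights give the exponent $s$.

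\subsection{Further discussions}

\subsubsection{Related methods}

The closest work in method is that of Fu, Jones, Sohn and Wein \cite{FJSW26}. They build a dual certificate from graph exploration histories and reach degree $o(n)$ in the rank-one spiked Wigner model with a fixed prior; see also \cite{Li26b}. Their theorem also determines the error above the threshold, which we do not study. Our setting differs in having sparse graphs and growing label spaces. The competition between labelings in one community and in many communities already appears in the motif calculations of Carpentier, Giraud and Verzelen \cite{CGV25}. Our algorithms search over small vertex sets, as is done for sparse PCA in \cite{DKWB24}, and one of them tests its candidates on held-out data, as in \cite{DHSS25}.

\subsubsection{Degree and running time}

Theorem~\ref{thm:orth} applies to all estimators. Our other lower bounds are theorems about polynomials. They predict running times through the usual correspondence between degree $D$ and time $\exp(Dn^{\pm o(1)})$ \cite{Hop18}. That correspondence is a heuristic, which is false in full generality \cite{Mao26}, and no proof below uses it. Likewise, our upper bounds are algorithms: we do not construct polynomials of matching degree. We do not treat the boundary cases $d\lambda^2=1$ and $\chi s_*=1$.

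\subsection{Notation}

The letters $c,C$ denote positive constants that may change from line to line. Subscripts such as $C_\delta$ indicate what they depend on. For $y,z\in[q]$ let $\omega(y,z)=q\mathbf 1_{y=z}-1$. For a kernel $\Theta$ on a probability space, $\|\Theta\|_\infty$ is its supremum norm, and $\|\Theta\|_1$ is the larger of $\sup_y\E_z|\Theta(y,z)|$ and $\sup_y\E_z|\Theta(z,y)|$. For uniform $z\in[q]$,
\begin{equation}\label{eq:omega}
\E_z\,\omega(y,z)=0,\qquad \E_z[\omega(y,z)\omega(z,y')]=\omega(y,y'),\qquad \|\omega\|_1\le2,\qquad\|\omega\|_\infty\le q .
\end{equation}
We identify a multigraph $H$ with its set of edges, so that $|H|$ is its number of edges.

\section{Main results}\label{sec:results}

\subsection{Stochastic block model}

\begin{defn}\label{def:sbm}
Let $q\ge2$, $\lambda\in(0,1)$ and $p=d/n>0$, with $\pin:=p(1+(q-1)\lambda)<1$. Draw independent uniform labels $x_i\in[q]$. Given the labels, join each pair $i\ne j$ independently with probability $p+\Theta_{ij}$, where $\Theta_{ij}=p\lambda\,\omega(x_i,x_j)$. Set $\Theta_{ii}=0$. The target is $\phi=\omega(x_1,x_2)$.
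\end{defn}

For fixed $q$, the KS threshold was predicted to be the computational threshold in \cite{DKMZ11}. Sohn and Wein \cite{SW25} proved that degree $n^{c}$ fails below it. Chin, Mossel, Sohn and Wein \cite{CMSW25} extended this to $q\le n^{1/2-\epsilon}$, at degree $n^{c\epsilon}$. For $q=n^\chi$ with $\chi>1/2$, they gave an efficient algorithm when $d\lambda^{1/\chi}>C\log^2d$. They asked whether this locates the transition and whether the transition is sharp. The lower bound of \cite{CGV25} matches it up to polylogarithmic factors in $n$, which leaves the case of constant $d$ and $\lambda$ open.

\begin{thm}\label{thm:sbm}
For every $\delta\in(0,1)$ there are $c_\delta,C_\delta>0$ with the following property. Let $d\ge1$ and $s\in[1,2]$, and suppose that $\gamma:=d\lambda^s/(1-\pin)\le1-\delta$. Then
\[
\Corr^2\le C_\delta\,\frac{\gamma q}{n}\qquad\text{for all }D\le c_\delta\,\frac{n}{\gamma q^s}\,.
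\]
\end{thm}

\begin{thm}\label{thm:sbm-alg}
Fix $d$, $\lambda\in(0,1)$ and $s>1$ with $d\lambda^s>1$, and fix $\epsilon>0$. For $n^\epsilon\le q\le n^{1-\epsilon}$, weak recovery can be achieved in time $n^{O(k)}$, where $k=\lceil n/q^s\rceil$.
\end{thm}

Theorem~\ref{thm:intro} follows by taking $s$ slightly above $s_*$ in the first theorem and slightly below $s_*$ in the second, since $\pin=o(1)$ there.

Theorem~\ref{thm:sbm} is not asymptotic and allows any density. With $s=2$ it gives degree $cn/q^2$ everywhere below the KS threshold, and hence linear degree for fixed $q$. For fixed $d$ and $\lambda$, the order $q/n$ is attained by $f=Y_{12}-p$.

For fixed $d>1$ and $1/2<\chi<1$, the two theorems show that degree $n^{\Omega(1)}$ fails if $d\lambda^{1/\chi}<1$, and that polynomial time suffices if $d\lambda^{1/\chi}>1$. This answers the question of \cite{CMSW25} on the location of the transition, with recovery as in Definition~\ref{def:weak} and hardness in the low-degree sense. At bounded degree it also gives the exact threshold asked for in \cite[Question~1]{CGV25}.

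\subsection{Multi-frequency angular synchronization}

\begin{defn}
Draw independent uniform angles $x_1,\dots,x_n$. For $i<j$ and $\ell\in[L]$, observe
\[
Y_\ell(i,j)=\frac{\lambda}{\sqrt n}\,e^{\mathrm i\ell(x_i-x_j)}+W_\ell(i,j),
\]
where the real and imaginary parts of the $W_\ell(i,j)$ are independent $\mathcal N(0,\frac12)$ variables. The target is $\cos(\ell_0(x_1-x_2))$ or $\sin(\ell_0(x_1-x_2))$, for any $\ell_0\in[L]$.
\end{defn}

Polynomials are taken in the real and imaginary parts. Here and in the next model we omit the diagonal, which is independent of everything else. Kireeva, Bandeira and Kunisky \cite{KBK24} proved low-degree hardness of detection for $\lambda<1$ and fixed $L$. Conditional hardness of recovery for $L=n^{o(1)}$ is due to \cite{Li26a,Li26}.

\begin{thm}\label{thm:ang}
\begin{enumerate}
\item[(1)] If $0<\lambda^2\le1-\delta$, then for every $L\ge1$,
\[
\Corr^2\le C_\delta\,\frac{\lambda^2}{n}\qquad\text{for all }D\le c_\delta\,\frac{n}{\lambda^2L}\,.
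\]
\item[(2)] Fix $\epsilon\in(0,1)$ and suppose that $k:=1+\lceil C_\epsilon n\log(2L)/(\lambda^2L)\rceil\le n$. In time $n^{O(1)}(2L)^{O_\epsilon(k)}$ one can compute angles $\widehat x_{ij}$ with $\E\cos(\ell(\widehat x_{ij}-x_i+x_j))\ge1-\epsilon$ for all $i<j$ and $\ell\in[L]$.
\end{enumerate}
\end{thm}

Thus, for fixed $\lambda<1$ and $L=n^\chi$ with $0<\chi<1$, both bounds have exponent $1-\chi$.

\subsection{Orthogonal group synchronization}

\begin{defn}
Draw $O_1,\dots,O_n$ independently from Haar measure on $\mathsf O(d)$. For $i<j$, observe $Y_{ij}=\Theta_{ij}+W_{ij}$. Here $\Theta_{ij}=\lambda\sqrt{d/n}\,O_i^\top O_j$, and the entries of the $W_{ij}$ are independent standard Gaussians.
\end{defn}

In this normalization the spectral threshold is $\lambda=1$. The signal is $\sqrt d$ times the one in \cite{Li26}, so the range $\lambda<1$ contains the range treated there. That paper gives a conditional running-time bound for $d=n^{o(1)}$. The statistical threshold is known to equal the spectral one for the groups $\mathsf O(1)$ and $\mathsf{SO}(2)$ \cite{DAM16,YWF25}.

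\begin{thm}\label{thm:orth}
For all $n\ge2$, $d\ge1$ and $0<\lambda<1$,
\[
\frac{\E\big\|\E[\Theta\mid Y]\big\|_\F^2}{\|\Theta\|_\F^2}\le\frac{4}{(n-1)(1-\lambda^2)}\log\frac{2}{1-\lambda^2}\,.
\]
Consequently, for fixed $\lambda<1$ and any sequence $d=d_n$, no estimator achieves weak recovery.
\end{thm}

In particular, the statistical--computational gap for large $d$ mentioned in \cite[Section~2.6]{Li26} does not occur in this model.

\subsection{Multi-layer stochastic block model}

\begin{defn}
Draw $\sigma\in[q]^n$ uniformly. Independently for each $i\in[n]$ and $\ell\in[L]$, let $\sigma_\ell(i)$ equal $\sigma(i)$ with probability $\rho$, and a fresh uniform label otherwise. Given these labelings, observe $L$ independent graphs. The $\ell$-th is generated as in Definition~\ref{def:sbm}, with labeling $\sigma_\ell$ and parameters $d_\ell,\lambda_\ell,p_{\mathrm{in},\ell}$. The target is $\omega(\sigma(1),\sigma(2))$ or $\omega(\sigma_\ell(1),\sigma_\ell(2))$, for any $\ell$.
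\end{defn}

The model is from \cite{CLM22}. For two communities, the recovery threshold is the generalized KS threshold \cite{YLS25,GHL26}. Conditional hardness below it for $q,L=n^{o(1)}$ is shown in \cite{Li26}.

\begin{thm}\label{thm:multi}
Let $\Delta_\ell=d_\ell\lambda_\ell^2/(1-p_{\mathrm{in},\ell})$, and suppose that
\begin{equation}\label{eq:gks}
\max\Big\{\max_\ell\Delta_\ell,\ \sum_{\ell=1}^L\frac{\rho^4\Delta_\ell}{1-(1-\rho^4)\Delta_\ell}\Big\}\le1-\delta .
\end{equation}
Put $\Lambda=\max\{1,\sum_\ell\Delta_\ell\}$ and $\kappa=1/(1-\max_\ell\lambda_\ell)$. Then
\[
\Corr^2\le C_\delta\,\frac{\kappa q\Lambda^2}{n}\qquad\text{for all }D\le c_\delta\,\frac{n}{\kappa q^2\Lambda^3}\,.
\]
\end{thm}

We have $\kappa\le2/\delta$ when all $d_\ell\ge1$, and the summary in the introduction takes $\kappa$ bounded. Condition \eqref{eq:gks} gives $\Lambda\le\min\{L,\rho^{-4}\}$. So for fixed $\rho>0$ the theorem covers all $q=o(\sqrt n)$ and any number of layers. We do not expect the power of $\Lambda$ to be optimal.

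\section{The relabeling expansion}\label{sec:exp}

This section proves Proposition~\ref{prop:master}, from which the three low-degree bounds follow.

\subsection{Pairwise binary observation model}

The labels $x_1,\dots,x_n$ are independent with law $\pi$. An \emph{edge} is a triple $e=(i,j,a)$, where $i<j$ and $a$ lies in a finite set of \emph{channels}. Given the labels, the observations $Y_e$ are independent Bernoulli variables with means
\[
p_e(x)=p_a+\theta_e(x),\qquad\theta_e(x)=\theta_a(x_i,x_j),
\]
which lie in a compact subset of $(0,1)$. Each kernel $\theta_a$ is symmetric or antisymmetric, and has $\pi$-mean zero in each argument. The target $\phi(x_1,x_2)$ is bounded and has $\pi$-mean zero in its first argument. For an edge $e$ in channel $a$, put $\bar v_e=p_a(1-\sup_xp_e(x))$. Let $\kappa\ge1$ satisfy $p_e(x)\ge p_a/\kappa$ for all such $e$ and all $x$.

Let $f$ have degree at most $D$. We may assume that it is multilinear. For a set $H$ of edges, define
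\[
f_H(x)=\Big(\prod_{e\in H}\partial_e\Big)f\,(p(x)),\qquad v_H(x)=\prod_{e\in H}p_e(x)(1-p_e(x)) .
\]
Then $f_\emptyset(x)=\E[f(Y)\mid x]$, and $f_H=0$ when $|H|>D$. Taylor's formula gives $f(Y)=\sum_Hf_H(x)\prod_{e\in H}(Y_e-p_e(x))$. The summands are orthogonal given $x$, so
\begin{equation}\label{eq:parseval}
\E[f(Y)^2]=\sum_H\E[f_H(x)^2v_H(x)] .
\end{equation}
If $x$ and $x'$ differ only at the vertex $u$, Taylor's formula also gives
\begin{equation}\label{eq:taylor}
f_H(x)=\sum_Sf_{H\cup S}(x')\prod_{e\in S}\big(\theta_e(x)-\theta_e(x')\big),
\end{equation}
where $S$ ranges over all sets of edges at $u$ that are disjoint from $H$.

\subsection{Exploration}

We start with labels $x^0\sim\pi^{\otimes n}$ and $H=\emptyset$, and call the vertices $1$ and $2$ \emph{touched}. Step $j$ does three things.
\begin{enumerate}
\item It takes a touched vertex $u\ne2$ and gives it a random \emph{new label}. This turns $x^{j-1}$ into $x^j$.
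\item It adds to $H$ a set $S_j$, possibly empty, of edges at $u$ that are not yet in $H$.
\item Each untouched endpoint $w$ of an edge of $S_j$ becomes touched. Its \emph{parent} is $u$. Its \emph{parent edge} $e(w)$ is the first edge of $S_j$ at $w$, in a fixed order of all edges.
\end{enumerate}
The sets $S_j$ are not random: we will sum over all choices. A sequence $\hist=(S_1,\dots,S_J)$ is a \emph{history}. A \emph{rule} decides, from the history so far, whether to stop, which vertex comes next, and how its new label is drawn. We require two properties.
\begin{enumerate}
\item[(R1)] The law of each new label depends on the labels only through $x_2$ and earlier new labels.
\item[(R2)] No vertex is relabeled more than twice. When the rule stops, every touched vertex other than $2$ has been relabeled.
\end{enumerate}
A history at which the rule stops is \emph{complete}. For such a history, let $m_\hist$ be the density of the final labeling $x^J$ with respect to $\pi^{\otimes n}$. It exists for the rules used below. Define
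\[
\cost(H)=\max_\hist\ \E_{x\sim\pi^{\otimes n}}\big[m_\hist(x)^2/v_H(x)\big],
\]
where the maximum is over complete histories ending at $H$. Let $r=r(H)$ be $|H|$ minus the number of vertices of $H$ other than $1$ and $2$. This is the number of edges of $H$ that are not parent edges.

The \emph{basic rule} takes the smallest touched vertex $w\ne2$ that has not been relabeled, and stops if there is none. If $w=1$, the new label has law $\pi$. Otherwise it has density $p_{e(w)}/p_a$ with respect to $\pi$, where $a$ is the channel of $e(w)$ and the parent carries its current label. This is a probability density because $\theta_a$ is centered. The parent has already been relabeled, so (R1) holds.

\begin{lemma}\label{lem:cost}
For the basic rule, $\cost(H)\le\kappa^r\prod_{e\in H}\bar v_e^{-1}$.
\end{lemma}
\begin{proof}
The density $m_\hist$ is the product of $p_e(x)/p_a$ over the parent edges. In the ratio $m_\hist/v_H$, each parent edge therefore contributes at most $1/\bar v_e$. Each of the other $r$ edges contributes at most $\kappa/\bar v_e$. The remaining factor $m_\hist$ has mean one.
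\end{proof}

For a history $\hist=(S_1,\dots,S_J)$ ending at $H$, set
\begin{equation}\label{eq:Pi}
\Pi_\hist=\phi(x^0_1,x_2)\prod_{j=1}^J\prod_{e\in S_j}\big(\theta_e(x^{j-1})-\theta_e(x^j)\big),\qquad I(\hist)=\E[\Pi_\hist f_H(x^J)] .
\end{equation}
The empty history has $I=\E[\phi f(Y)]$. If $\hist$ is not complete, then \eqref{eq:taylor} gives $I(\hist)=\sum_SI(\hist,S)$, because the next vertex and the law of its label do not depend on $S$. There are finitely many histories, so
\begin{equation}\label{eq:expansion}
\E[\phi f(Y)]=\sum_{\hist\text{ complete}}I(\hist) .
\end{equation}

\subsection{Cancellation}

Fix a complete history, and let $V$ be its set of touched vertices other than $2$. By (R1), the \emph{initial labels} $(x^0_w)_{w\in V}$ are independent of $x_2$, of all new labels and of the labels of untouched vertices. In particular they are independent of $x^J$. Write $\E_0$ for the integral over them, so that
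\begin{equation}\label{eq:E0}
I(\hist)=\E\big[(\E_0\Pi_\hist)f_H(x^J)\big] .
\end{equation}

Multiply out the differences in \eqref{eq:Pi}. A \emph{term} is a complete history together with a choice of one of the two summands for each edge. In a term, each edge \emph{reads} one label, initial or new, at each of its ends. The parent edge of $w$ always reads $x^0_w$, and $\phi$ reads $x^0_1$. If some initial label is read by only one factor, then $\E_0$ of the term is zero. Call the remaining terms \emph{alive}.

Let $H$ be the graph of an alive term. Vertex $1$ has degree at least one, and every other vertex of $V$ has degree at least two. Call $1$, $2$ and all vertices of degree at least three \emph{special}; vertex $2$ may be isolated. At a vertex of $H$ that is not special, both edges read the initial label.

Since $H$ is connected and contains $1$, its edges split uniquely into \emph{threads}. These are paths, possibly closed, whose ends are special and whose interior vertices are not. Let $t$ be the number of threads, and $b$ the number of special vertices other than $1$ and $2$. There are $|H|-t$ interior vertices, so $r=t-b$. Counting the ends of threads gives $2t\ge3b+1$. Hence
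\begin{equation}\label{eq:count}
r\ge1,\qquad b\le2r-1,\qquad r\le t=b+r\le3r-1 .
\end{equation}

\begin{lemma}\label{lem:mult}
At most $3^{12r}$ alive terms end at a given $H$.
\end{lemma}
\begin{proof}
Replay the exploration. The vertex treated at each step is determined by the earlier steps. Suppose it is a vertex $w$ that is not special. If this is its first step and its second edge is not yet present, that edge must be added now, with the summand that reads $x_w^0$. Otherwise the edge could never read $x_w^0$. In every other case there is no edge left to add at $w$. So steps at such vertices involve no choice.

At a step at a special vertex, each incident edge of $H$ is either not added, or added with one of two summands. Each vertex has at most two steps, and the degrees of the special vertices sum to $2t$. This leaves at most $3^{4t}\le3^{12r}$ possibilities.
\end{proof}

The \emph{word} of an oriented thread is its sequence of channels $P=(a_1,\dots,a_k)$. Its kernel is
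\[
\Theta_P(y,y')=\E\big[\theta_{a_1}(y,z_1)\theta_{a_2}(z_1,z_2)\cdots\theta_{a_k}(z_{k-1},y')\big],
\]
where the $z_i$ are independent with law $\pi$. After the interior vertices are integrated out, $\E_0$ of an alive term equals
\begin{equation}\label{eq:term}
\pm\,\E_0\Big[\phi(x_1^0,x_2)\prod_{\text{threads}}\Theta_P(y_P,y_P')\Big],
\end{equation}
where $y_P$ and $y'_P$ are the labels read at the two ends of the thread. Let $\amp(H)$ be the supremum of the absolute value of \eqref{eq:term}, over alive terms ending at $H$ and over all values of $x_2$ and the new labels.

For a special vertex $w\ne1,2$, call the thread containing $e(w)$ its \emph{parent thread}. It reads $x^0_w$. Following parents from $w$ runs along this thread, so its other end is a special vertex touched strictly before $w$. Thus the $b$ parent threads are distinct, and exactly $r$ other threads remain.

Bound those $r$ threads by their supremum norms. Then integrate the initial labels of the special vertices, from the last touched to the first. At each stage, only one remaining factor contains the label being integrated. The absolute value of \eqref{eq:term} is therefore at most
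\begin{equation}\label{eq:amp}
\|\phi\|_1\prod_{\text{parent threads}}\|\Theta_P\|_1\prod_{\text{other threads}}\|\Theta_P\|_\infty .
\end{equation}

\subsection{Putting it together}

Number the $b$ special vertices other than $1$ and $2$ as $3,\dots,b+2$, and number and orient the threads. The \emph{skeleton} $\mathsf K$ of $H$ is the resulting list of $t$ ordered pairs of endpoints.

\begin{proposition}\label{prop:master}
There are absolute constants $c,C>0$ with the following property. Fix a rule and numbers $A,B>0$. Let $\mathsf w\ge0$ be a function such that, for every graph $H$ of an alive term and every numbering and orientation,
\[
\amp(H)^2\cost(H)\le n^{-|H|}\,\mathsf w(\mathsf K;P_1,\dots,P_t),
\]
where $P_1,\dots,P_t$ are the words of the threads. Suppose that $\sum_{P_1,\dots,P_t}\mathsf w(\mathsf K;P_1,\dots,P_t)\le AB^r$ for every skeleton satisfying \eqref{eq:count}. Then
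\[
\E[\phi^2]\,\Corr^2\le CAB/n\qquad\text{for all }D\le cn/B .
\]
\end{proposition}
\begin{proof}
By Cauchy--Schwarz, a complete history ending at $H$ satisfies
\[
\E|f_H(x^J)|=\E_{x\sim\pi^{\otimes n}}\big[m_\hist(x)|f_H(x)|\big]\le\cost(H)^{1/2}\,\E[f_H^2v_H]^{1/2} .
\]
Combining this with \eqref{eq:expansion}, \eqref{eq:E0} and Lemma~\ref{lem:mult} gives
\[
|\E[\phi f]|\le\sum_H3^{12r}\amp(H)\cost(H)^{1/2}\,\E[f_H^2v_H]^{1/2},
\]
where $H$ ranges over the graphs of alive terms with $|H|\le D$. By Cauchy--Schwarz again and \eqref{eq:parseval},
\[
\E[\phi^2]\,\Corr^2\le\sum_H3^{24r}\amp(H)^2\cost(H) .
\]

Fix $r$ and $b$. There are at most $(b+2)^{2t}$ skeletons. Given the skeleton and the words, the vertices can be chosen in at most $n^{|H|-r}$ ways. Each $H$ is obtained at least $b!\,t!$ times. Using $y^k/k!\le e^y$ and $b+2\le3r$, we have
\[
\frac{(b+2)^{2t}}{b!\,t!}=(b+2)^r\,\frac{(b+2)^b}{b!}\,\frac{(b+2)^t}{t!}\le(3e^6r)^r .
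\]
There are at most $2r$ values of $b$, and $r\le D$. With $C_1=3^{25}e^6$, the sum is therefore at most $A\sum_{r=1}^D2r(C_1rB/n)^r$. If $C_1DB/n\le1/2$, this is at most $(2C_1AB/n)\sum_{r\ge1}r^22^{1-r}$.
\end{proof}

\section{Stochastic block model}

This section proves Theorems~\ref{thm:sbm} and~\ref{thm:sbm-alg}.

\subsection{Bounding the low-degree correlation}\label{sec:sbm-lower}

There is one channel, with $\theta=p\lambda\omega$ and $\bar v=p(1-\pin)$. We take $\kappa=1/(1-\lambda)$. For $U\subset[n]\setminus\{2\}$, let $e_H(U)$ be the number of edges of $H$ with both ends in $U\cup\{2\}$, and put
\[
\Psi_H(U)=q^{|U|}(p/\pin)^{e_H(U)} .
\]
The following rule maintains a set $U$, which is empty at the start.
\begin{enumerate}
\item Run the basic rule until it would stop. Let $V$ be the current set of touched vertices other than $2$.
\item If $\Psi_H(V)\ge\Psi_H(U)$, stop.
\item Otherwise perform a \emph{reset}: take the vertices of $V\setminus U$ in increasing order, and give each the new label $x_2$. Each of these is a step of the exploration, so it may add edges and touch further vertices. Then replace $U$ by the set $V$ from item 1, and return to item 1.
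\end{enumerate}
Each reset strictly enlarges $U$, so the rule stops. Each touched vertex other than $2$ is relabeled once by the basic rule and at most once by a reset. Thus (R1) and (R2) hold.

\begin{lemma}\label{lem:reset}
For this rule, $\cost(H)\le\kappa^r\,\bar v^{-|H|}\min\{1,\ \lambda^{-|H|}q^{1-r}\}$.
\end{lemma}
\begin{proof}
Consider a complete history with final sets $H$, $U$ and $V$. The vertices of $U$ end with the label $x_2$. Each vertex of $V\setminus U$ is relabeled once, after all resets, at a time when its parent already has its final label. Hence
\[
m_\hist(x)=\prod_{u\in U}q\mathbf 1_{x_u=x_2}\prod_{w\in V\setminus(U\cup\{1\})}\frac{p_{e(w)}(x)}{p}\,.
\]
On the support of $m_\hist$, the edges inside $U\cup\{2\}$ have $p_e=\pin$. These include the parent edges of the vertices of $U$, since $U$ is closed under taking parents. For the other parent edges, the factor $p_e$ cancels in $m_\hist/v_H$. At most $r$ edges remain, and they have $p_e\ge p/\kappa$. So $m_\hist/v_H\le\kappa^r\bar v^{-|H|}\Psi_H(U)$, and the same bound holds for $\E[m_\hist^2/v_H]$.

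The quantity $\Psi_H(U)$ starts at $1$. Adding edges cannot increase it, and a reset decreases it. So it ends at most $1$. By the stopping condition it also ends at most $\Psi_H(V)$. Since $\pin\ge pq\lambda$ and $|V|=|H|-r+1$,
\[
\Psi_H(V)\le q^{|V|}(q\lambda)^{-|H|}=\lambda^{-|H|}q^{1-r} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sbm}]
Since $d\ge1$, we have $\lambda^2\le\lambda^s\le1-\delta$, and so $\kappa\le2/\delta$. By \eqref{eq:omega}, a thread of length $k$ has kernel $(p\lambda)^k\omega$. By \eqref{eq:amp} and \eqref{eq:count},
\[
\amp(H)\le2^{b+1}q^r(p\lambda)^{|H|}\le(4q)^r(p\lambda)^{|H|} .
\]
In Lemma~\ref{lem:reset} use $\min\{1,y\}\le y^{2-s}$, which holds because $0\le2-s\le1$. This gives
\[
\amp(H)^2\cost(H)\le q^{2-s}(16\kappa q^s)^r(\gamma/n)^{|H|} .
\]
The sum of $\gamma^{|H|}$ over the lengths of the $t$ threads is $(\gamma/(1-\gamma))^t\le\gamma^r\delta^{-3r}$. Apply Proposition~\ref{prop:master} with $A=q^{2-s}$ and $B=16\kappa\delta^{-3}\gamma q^s$, and divide by $\E[\phi^2]=q-1\ge q/2$.
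\end{proof}

\subsection{A list of candidate communities}

We turn to Theorem~\ref{thm:sbm-alg}. For the rest of this section, constants may depend on $d,\lambda,s,\epsilon$. Let $G$ be the observed graph and $N=n/q$. Fix $\eta>0$ so small that $d_1=(1-\eta)d$ satisfies $d_1\lambda^s>1$. Then $\mu:=d_1\lambda>\lambda^{-(s-1)}>1$. Define $\alpha\in(0,1)$ by $\mu^{1-\alpha}=\lambda^{-(s-1)}$, and fix an integer $m$ with $\alpha m\ge1$ and $\mu^m>d_1$.

Let $V_1$ consist of the first $\lfloor(1-\eta)n\rfloor$ vertices, and $V_2$ of the others. By the Chernoff bound, with probability $1-o(1)$ every community has $(1\pm n^{-\epsilon/3})(1-\eta)N$ vertices in $V_1$ and $(1\pm n^{-\epsilon/3})\eta N$ vertices in $V_2$. We condition on a labeling with this property.

For a $k$-element set $A\subset V_1$ and an integer $0\le h<n$, let $\Gamma(A,h)$ be the ball of radius $h$ around $A$ in $G[V_1]$. Let $F(A,h)$ be the set of vertices of $V_2$ that have at least $m$ neighbors in this ball. The list $\mathcal F$ consists of all sets $F(A,h)$ of size at most $KN$, where $K$ is the constant in the next lemma. It has at most $n^{k+1}$ members and is independent of $G[V_2]$.

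\begin{lemma}\label{lem:list}
There are constants $K,c_*>0$ such that the following holds for each community $Q$. With probability at least $c_*$, there is $F\in\mathcal F$ for which $G[F\cap Q]$ contains a matching with at least $c_*N$ edges.
\end{lemma}
\begin{proof}
Fix a $k$-element set $A\subset Q\cap V_1$, which is possible because $k=o(N)$. Let $h=O(\log n)$ be the largest integer with $k\mu^h\le c_0N$, where $c_0\le1$ is a small constant. Write $\Gamma=\Gamma(A,h)$ and $F=F(A,h)$. Since $\mu^h\le N/k\le q^{s-1}$, we have $\lambda^{-h}\le q^{1-\alpha}$, and so
\begin{equation}\label{eq:small}
kd_1^h=k\mu^h\lambda^{-h}\le nq^{-\alpha} .
\end{equation}
Put $\xi=n^{-\epsilon/4}$, so that $(1+O(\xi))^h=1+o(1)$. We use the standard moment bound for a Poisson branching process with $k$ roots and mean $\beta$: its size through generation $j$ has $L^m$ norm at most $Ck\beta^j$, uniformly for $\beta$ in compact subsets of $(1,\infty)$.

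\emph{Step 1: the ball contains a constant fraction of $Q$.} Let $Z_j$ be the number of vertices at distance exactly $j$ from $A$ in $G[Q\cap V_1]$, and let $R_j=Z_0+\dots+Z_j$. Domination by a branching process of mean $(1+O(\xi))\mu$ gives $\E R_j^2\le C(k\mu^j)^2$ for $j\le h$. Given the breadth-first search up to distance $j$, the mean of $Z_{j+1}$ is
\[
(|Q\cap V_1|-R_j)\big(1-(1-\pin)^{Z_j}\big)\ge(1-\xi)\mu Z_j-CR_j^2/N .
\]
Iterating,
\[
\E Z_h\ge k(1-\xi)^h\mu^h-\frac CN\sum_{j<h}\mu^{h-1-j}(k\mu^j)^2\ge k\mu^h\Big(\frac12-C'c_0\Big).
\]
Choose $c_0\le1/(4C')$. Since $k\mu^h\ge c_0N/\mu$, the Paley--Zygmund inequality shows that $|\Gamma\cap Q|\ge c_1N$ with probability at least $c_1$, for a constant $c_1>0$.

\emph{Step 2: the ball meets other communities lightly.} Breadth-first search from $A$ in $G[V_1]$ is dominated, label by label, by the following branching process with $k$ roots. Each individual has a Poisson number of \emph{faithful} children, with mean $(1+\xi)\mu$, who copy its label. It has an independent Poisson number of other children, with mean $(1+\xi)(d_1-\mu)$, whose labels are independent and uniform. Stop at generation $h$, and let $T$ be the total size. By \eqref{eq:small},
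\[
\E(T/n)^m\le Cq^{-\alpha m}\le C/q .
\]

A \emph{clan} consists of a child who is not faithful, together with its descendants along faithful lines. Let $X_1,X_2,\dots$ be the sizes of the clans. The expected number of clans founded in generation $j$ is at most $Ckd_1^j$, and the size of each has $m$-th moment at most $C\mu^{m(h-j)}$. As $\mu^m>d_1$ and $k\mu^h\le N$,
\[
\E\sum_i(X_i/N)^m\le C\sum_{j\le h}kd_1^j\,(\mu^{h-j}/N)^m\le C .
\]
Given the family tree and which children are faithful, the clans have independent uniform labels. Every individual outside the clans has the label of $Q$. For a community $Q'\ne Q$, Rosenthal's inequality for nonnegative variables therefore gives
\[
\E\Big(\frac{|\Gamma\cap Q'|}{N}\Big)^m\le C\,\E\Big[\Big(\frac Tn\Big)^m+\frac1q\sum_i\Big(\frac{X_i}N\Big)^m\Big]\le\frac Cq .
\]

\emph{Step 3: the candidate set.} Given $\Gamma$, a vertex of $V_2$ in a community $Q'$ has on average at most $d(|\Gamma\cap Q'|/N+|\Gamma|/n)$ neighbors in $\Gamma$. The probability that it has at least $m$ is at most the $m$-th power of this mean. By Step 2, each vertex of $V_2\setminus Q$ thus lies in $F$ with probability at most $C/q$. Hence $\E|F|\le CN$. Choose $K$ so that $|F|>KN$ has probability at most $c_1/2$.

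On the event of Step 1, and given $\Gamma$, the vertices of $Q\cap V_2$ lie in $F$ independently, each with probability bounded below. So $|F\cap Q|\ge cN$ with conditional probability $1-o(1)$. Given $F$, the graph $G[F\cap Q]$ is an Erd\H os--R\'enyi graph with edge probability $\pin\ge1/N$. With probability $1-o(1)$ it contains a matching of size $\Omega(N)$. All these events hold together with probability at least $c_1/2-o(1)$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:sbm-alg}]
Build disjoint \emph{parts} greedily. Let $U$ be the union of the parts so far. If there are fewer than $q$ parts, and some $F\in\mathcal F$ is such that $F\setminus U$ spans at least $c_*N/2$ edges, add $F\setminus U$ as a part and repeat. Output the matrix $\mathcal X$ with $\mathcal X_{ij}=1$ if $i\ne j$ lie in a common part, and $\mathcal X_{ij}=0$ otherwise. This takes time $n^{O(k)}$.

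Call a community \emph{good} if the event of Lemma~\ref{lem:list} holds for it. With probability at least $c_*/2$, there are at least $c_*q/2$ good communities. Suppose that this happens and that the procedure stops with fewer than $q$ parts. Then $U$ contains at least $c_*N/2$ vertices of each good community, since otherwise half of its matching would avoid $U$. Each part has at most $KN$ vertices, so there are $\Omega(q)$ parts. Hence, with probability at least $c_*/2$, the parts span at least $c_2n$ edges in total, for a constant $c_2>0$.

Now condition on $\mathcal F$. The output is determined by a sequence of at most $q$ members of $\mathcal F$. Since $qk\le nq^{1-s}+q=n^{1-\Omega(1)}$, there are $\exp(O(qk\log n))=e^{o(n)}$ possible outputs. For each fixed one, the number of edges inside its parts is a sum of independent Bernoulli variables, with mean $\frac12(p\|\mathcal X\|_\F^2+\langle\mathcal X,\Theta\rangle)$. If this mean is below $c_2n/2$, the count reaches $c_2n$ with probability $e^{-\Omega(n)}$. A union bound shows that, with probability at least $c_*/2-o(1)$, the actual output satisfies
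\[
p\|\mathcal X\|_\F^2+\langle\mathcal X,\Theta\rangle\ge c_2n .
\]
We always have $\|\mathcal X\|_\F^2\le qK^2N^2=K^2n^2/q$, and our labeling has $\|\Theta\|_\F\asymp\sqrt q$. On the event above, therefore, $\langle\mathcal X,\Theta\rangle\ge(c_2-o(1))n$ and $\|\mathcal X\|_\F\|\Theta\|_\F=O(n)$. So the ratio in Definition~\ref{def:weak} is bounded below by a positive constant.

Off that event, $\langle\mathcal X,\Theta\rangle\ge-p\|\mathcal X\|_\F^2$, so the ratio is at least $-O(1/q)$. The labelings we excluded contribute $o(1)$ to its expectation.
\end{proof}

\section{Multi-frequency angular synchronization}

This section proves Theorem~\ref{thm:ang}.

\subsection{Bounding the low-degree correlation}

We first pass to a binary model. For a large integer $M$, take $M$ cosine channels and $M$ sine channels for each frequency $\ell$. They have $p_a=1/2$ and kernels
\[
\frac{\lambda}{\sqrt{2nM}}\cos(\ell(y-z))\qquad\text{and}\qquad\frac{\lambda}{\sqrt{2nM}}\sin(\ell(y-z)) .
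\]
Sum $(2Y_e-1)/\sqrt{2M}$ over the $M$ cosine edges, or the $M$ sine edges, of a given pair and frequency. As $M\to\infty$ with $n$ and $L$ fixed, the conditional joint moments of these sums converge to those of the real and imaginary parts of the $Y_\ell(i,j)$, uniformly in the labels. Substituting the sums into a polynomial does not raise its degree. It is therefore enough to prove part (1) in the binary model for all large $M$.

For large $M$ we may take $\kappa=2$. The common value $\bar v$ of the $\bar v_e$ tends to $1/4$, so $\gamma:=\lambda^2/(4\bar v)\le\min\{2\lambda^2,1-\delta/2\}$. We use the basic rule.

The kernel of a thread vanishes unless all its channels have the same frequency $\ell$. In that case, for a thread of length $k$, it equals $\pm2^{1-k}(\lambda/\sqrt{2nM})^k$ times $\cos(\ell(y-y'))$ or $\sin(\ell(y-y'))$. There are $(2M)^k$ such words, so
\begin{equation}\label{eq:ang-thread}
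\sum_{P\text{ of frequency }\ell}(n/\bar v)^{|P|}\,\|\Theta_P\|_\infty^2=4\sum_{k\ge1}\gamma^k\le\frac{8\gamma}{\delta}\,.
\end{equation}

\begin{lemma}\label{lem:freq}
For a given skeleton, at most $3^{3t}L^{r-1}$ assignments of frequencies to the threads occur in graphs with $\amp(H)\ne0$.
\end{lemma}
\begin{proof}
Expand \eqref{eq:term} in complex exponentials. If it is nonzero, then in some summand the signed frequencies that read each initial label add up to zero. At a special vertex $w\ne1,2$, this writes the frequency of the parent thread as a combination of the frequencies of the other thread ends at $w$, with coefficients in $\{0,\pm1\}$. At vertex $1$ it writes $\ell_0$ as such a combination.

There are at most $3^t$ ways to specify the parent threads, and at most $3^{2t}$ ways to choose the coefficients. Fix these choices. Working from the last touched special vertex to the first, every frequency becomes a fixed linear form in the frequencies of the $r$ other threads. The equation at vertex $1$ says that one linear form in these $r$ frequencies equals $\ell_0\ne0$. It has at most $L^{r-1}$ solutions in $[L]^r$.
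\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ang}(1)]
By \eqref{eq:term}, $\amp(H)\le\prod_P\|\Theta_P\|_\infty$. By Lemma~\ref{lem:cost}, we may take $\mathsf w=2^r\prod_P(n/\bar v)^{|P|}\|\Theta_P\|_\infty^2$ when the frequencies are among those of Lemma~\ref{lem:freq}, and $\mathsf w=0$ otherwise. By \eqref{eq:ang-thread} and \eqref{eq:count},
\[
\sum_{P_1,\dots,P_t}\mathsf w\le2^r3^{3t}L^{r-1}(8\gamma/\delta)^t\le L^{-1}(C_\delta\lambda^2L)^r .
\]
Apply Proposition~\ref{prop:master} with $A=1/L$ and $B=C_\delta\lambda^2L$, and note that $\E[\phi^2]=1/2$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ang}(2)]
Put $\epsilon'=\epsilon/48$, and take a grid of $R=\lceil L/\epsilon'\rceil$ equally spaced angles. For a pair $i<j$, choose a $k$-element set $S$ containing it. Over all assignments $y$ of grid angles to $S$, maximize
\[
\sum_{u<v\text{ in }S}\ \sum_{\ell=1}^L\operatorname{Re}\big(Y_\ell(u,v)\,e^{-\mathrm i\ell(y_u-y_v)}\big),
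\]
breaking ties uniformly at random. Call the maximizer $\widehat y$, and output $\widehat x_{ij}=\widehat y_i-\widehat y_j$.

Let $K=\binom k2L\ge k^2L/4$. The objective equals $\lambda Ka(y)/\sqrt n$ plus an $\mathcal N(0,K/2)$ variable, where $a(y)$ is the average of $\cos(\ell(y_u-y_v-x_u+x_v))$ over $u<v$ and $\ell$. Rounding the true angles to the grid gives $a\ge1-2\pi\epsilon'$. The largest absolute value of the $R^k$ Gaussians has mean at most $\sqrt{Kk\log(2R)}$. Hence, if $C_\epsilon$ is large enough,
\[
\E\,a(\widehat y)\ge1-2\pi\epsilon'-4\sqrt{\frac{n\log(2R)}{\lambda^2kL}}\ge1-8\epsilon' .
\]
Let $g(\ell)=1-\E\cos(\ell(\widehat x_{ij}-x_i+x_j))$. The vertices of $S$ are exchangeable, so the average of $g$ over $[L]$ is at most $8\epsilon'$. Also $g(0)=0$ and $g(\ell_0)\le2g(\ell)+2g(|\ell-\ell_0|)$. Averaging over $\ell\in[L]$ gives $g(\ell_0)\le48\epsilon'=\epsilon$ for every $\ell_0\in[L]$.
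\end{proof}

\section{Orthogonal group synchronization}

This section proves Theorem~\ref{thm:orth}. We follow the sub-Gaussian second moment method of \cite{PWBM16}. The new input is the sharp sub-Gaussian constant of Haar measure.

\subsection{Haar matrices are strictly sub-Gaussian}

\begin{lemma}\label{lem:haar}
If $O$ is Haar distributed on $\mathsf O(d)$, then $\E e^{\langle A,O\rangle}\le e^{\|A\|_\F^2/(2d)}$ for every real $d\times d$ matrix $A$.
\end{lemma}

We use four known facts about the zonal polynomials $C_\tau$, which are indexed by partitions. They are linearly independent as symmetric functions, and $C_\tau$ vanishes on $d\times d$ matrices if $\tau$ has more than $d$ parts. Write $(\nu)_\tau=\prod_i\prod_{j=0}^{\tau_i-1}(\nu+j-\frac{i-1}2)$.
\begin{enumerate}
\item[(Z1)] We have $\sum_{|\tau|=k}C_\tau(X)=(\tr X)^k$. Also $C_\tau(I_d)=c_\tau(d/2)_\tau$, where $c_\tau>0$ does not depend on $d$ \cite[Section~7.2]{Mui82}.
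\item[(Z2)] We have $\E e^{\langle A,O\rangle}=\sum_{k\ge0}M_k(AA^\top/4)/k!$. Here $M_k(X)=\sum_\tau C_\tau(X)/(d/2)_\tau$, summed over partitions of $k$ with at most $d$ parts \cite[Theorem~7.4.1]{Mui82}.
\item[(Z3)] We have $(\tr X)C_\tau(X)=\sum_\mu b_{\tau\mu}C_\mu(X)$, summed over partitions $\mu$ obtained by adding one box to $\tau$. The coefficients $b_{\tau\mu}\ge0$ do not depend on $d$ (the Pieri rule, \cite[Sections~VI.6 and~VI.10]{Mac95}).
\item[(Z4)] For $X\succeq0$, the ratio $C_\mu(X)/C_\mu(I_d)$ is nondecreasing in the dominance order on partitions $\mu$ of a fixed size with at most $d$ parts (McSwiggen and Novak \cite{MN22}; see also \cite[Theorem~2.5]{MS26}).
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:haar}]
Summing (Z3) over $\tau$ and using (Z1) gives $\sum_\tau b_{\tau\mu}=1$ for each nonempty $\mu$. Evaluating (Z3) at $I_N$ and letting $N\to\infty$ gives $\sum_\mu b_{\tau\mu}c_\mu=2c_\tau$.

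Fix $X\succeq0$ and a partition $\tau$ with at most $d$ parts. Let $i\le d$ range over the rows in which a box can be added, and call the resulting partition $\mu_i$. Put
\[
w_i=b_{\tau\mu_i}C_{\mu_i}(I_d),\qquad J_i=\frac{C_{\mu_i}(X)}{C_{\mu_i}(I_d)},\qquad g_i=\frac{(d/2)_{\mu_i}}{(d/2)_\tau}=\frac d2+\tau_i-\frac{i-1}2>0 .
\]
By (Z1), (Z3) and the identity $\sum_\mu b_{\tau\mu}c_\mu=2c_\tau$,
\[
\sum_iw_i=d\,C_\tau(I_d),\qquad\sum_iw_iJ_i=(\tr X)C_\tau(X),\qquad\sum_i\frac{w_i}{g_i}\le2C_\tau(I_d) .
\]
As $i$ increases, $\mu_i$ decreases in the dominance order. So $J_i$ is nonincreasing by (Z4), while $1/g_i$ is increasing. Chebyshev's sum inequality with weights $w_i$ gives
\[
\sum_i\frac{b_{\tau\mu_i}C_{\mu_i}(X)}{g_i}=\sum_i\frac{w_iJ_i}{g_i}\le\frac{2\tr X}{d}\,C_\tau(X) .
\]
Divide by $(d/2)_\tau$ and sum over $|\tau|=k$. Since $\sum_\tau b_{\tau\mu}=1$, we obtain $M_{k+1}(X)\le(2\tr X/d)M_k(X)$. Thus $M_k(X)\le(2\tr X/d)^k$, and (Z2) finishes the proof.
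\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
Let $Z=(\sqrt{d/n}\,O_i^\top O_j)_{i<j}$, so that $\|Z\|_\F^2=d^2(n-1)/2$. Let $\mathbb P_t$ be the law of $\sqrt t\,Z+W$. If $Z'$ is an independent copy of $Z$, then
\[
\langle Z,Z'\rangle\le\frac d{2n}\|S\|_\F^2,\qquad S=\sum_{i=1}^nO_i(O_i')^\top,
\]
and the summands of $S$ are independent Haar matrices. Let $G$ be an independent $d\times d$ matrix of standard Gaussians. For $t<1$, Lemma~\ref{lem:haar} gives
\[
\E_{\mathbb P_0}\Big(\frac{\mathrm d\mathbb P_t}{\mathrm d\mathbb P_0}\Big)^2=\E e^{t\langle Z,Z'\rangle}\le\E e^{\sqrt{td/n}\,\langle G,S\rangle}\le\E e^{t\|G\|_\F^2/2}=(1-t)^{-d^2/2} .
\]
By Jensen's inequality, $K(t):=\mathrm{KL}(\mathbb P_t\|\mathbb P_0)\le\frac{d^2}2\log\frac1{1-t}$.

The I-MMSE formula \cite{GSV05} says that $K'(t)=\frac12\E\|\E[Z\mid\sqrt t\,Z+W]\|_\F^2$, and this is nondecreasing in $t$. With $t=\lambda^2$ and $t'=(1+t)/2$, we get
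\[
K'(t)\le\frac{K(t')}{t'-t}\le\frac{d^2}{1-t}\log\frac2{1-t}\,.
\]
Dividing $2K'(t)$ by $\|Z\|_\F^2$ gives the stated bound. Since $\|\Theta\|_\F$ is deterministic, the expectation in Definition~\ref{def:weak} is at most $\E\|\E[\Theta\mid Y]\|_\F/\|\Theta\|_\F$, which tends to zero.
\end{proof}

\section{Multi-layer stochastic block model}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The label of vertex $i$ is $x_i=(\sigma(i),\sigma_1(i),\dots,\sigma_L(i))$. There is one channel for each layer, with $p_\ell=d_\ell/n$ and $\theta_\ell(x_i,x_j)=p_\ell\lambda_\ell\,\omega(\sigma_\ell(i),\sigma_\ell(j))$. We use the basic rule, with $\kappa$ as in the statement.

For $y,y'\in[q]$, the expectation $\E[\omega(y,\sigma_\ell(i))\,\omega(\sigma_{\ell'}(i),y')]$ equals $\omega(y,y')$ if $\ell=\ell'$, and $\rho^2\omega(y,y')$ otherwise. Let $P=(\ell_1,\dots,\ell_k)$ be a word, and let $j(P)$ be the number of indices $i$ with $\ell_i\ne\ell_{i+1}$. Then $\Theta_P$ is $\rho^{2j(P)}\prod_ip_{\ell_i}\lambda_{\ell_i}$ times $\omega$, evaluated at layer $\ell_1$ of one end and layer $\ell_k$ of the other. By \eqref{eq:omega}, \eqref{eq:amp} and Lemma~\ref{lem:cost}, we may take
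\[
\mathsf w=(16\kappa q^2)^r\prod_P\Big(\rho^{4j(P)}\prod_i\Delta_{\ell_i}\Big).
\]

Let $u=(\sqrt{\Delta_\ell})_{\ell\in[L]}$ and $T=(1-\rho^4)\operatorname{diag}(\Delta_\ell)+\rho^4uu^\top$. This is a symmetric form of the transfer matrix in \cite{GHL26,Li26}. The sum of $\rho^{4j(P)}\prod_i\Delta_{\ell_i}$ over words of length $k$ is $u^\top T^{k-1}u$.

We claim that $T\preceq(1-\delta^2)I$. By \eqref{eq:gks}, $1-(1-\rho^4)\Delta_\ell\ge\delta$, so
\[
E_\ell:=1-\delta^2-(1-\rho^4)\Delta_\ell\ge(1-\delta)\big(1-(1-\rho^4)\Delta_\ell\big)>0 .
\]
Using \eqref{eq:gks} again, $\rho^4\sum_\ell\Delta_\ell/E_\ell\le1$. By Cauchy--Schwarz, $\rho^4uu^\top\preceq\operatorname{diag}(E_\ell)$, which is the claim.

Since $T\succeq0$, the sum over all words is at most $\|u\|^2/\delta^2\le\Lambda/\delta^2$. As $t\le3r-1$,
\[
\sum_{P_1,\dots,P_t}\mathsf w\le\Lambda^{-1}\big(16\kappa q^2\Lambda^3\delta^{-6}\big)^r .
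\]
Apply Proposition~\ref{prop:master} and divide by $\E[\phi^2]=q-1$.
\end{proof}

\end{document}
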